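\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbP}{\mathbb{P}}
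\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}

\title[Associated graded rings and singularities of blow-ups]{Regularity of associated graded rings and singularities of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an $\fkm$-primary ideal of a reduced equidimensional local ring, essentially of finite type over a field of characteristic zero. If the blow-up of $I$ is nonsingular, we prove that the Castelnuovo--Mumford regularity of the associated graded ring is at most the multiplicity of $I$ plus a constant depending only on the dimension. A linear bound still holds if the blow-up has rational singularities, and it gives bounds of optimal order for all Hilbert coefficients. Over a Cohen--Macaulay ring, the multiplicity can be replaced by the rank of the Sally module. For nonsingular blow-ups of dimension at most three, the resulting bound is sharp.
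\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The purpose of this paper is to bound the complexity of an associated graded ring linearly in the first Hilbert coefficients, provided that the blow-up has mild singularities. We first fix the notation. Let $(A,\fkm)$ be a Noetherian local ring of dimension $d\ge 2$. For an $\fkm$-primary ideal $I$, put
\[
\calR(I)=A[It],\qquad \calG(I)=\bigoplus_{m\ge 0}I^m/I^{m+1},\qquad X=\Proj \calR(I).
\]
We call $X$ the {\it blow-up} of $I$. The {\it Hilbert coefficients} $\rme_i(I)$ are defined by
\[
\ell_A(A/I^{m+1})=\sum_{i=0}^d(-1)^i\rme_i(I)\binom{m+d-i}{d-i}\qquad (m\gg 0),
\]
and we write $e=\rme_0(I)$. The {\it Castelnuovo--Mumford regularity} of $\calG(I)$ is
\[
\reg\calG(I)=\max\{m+i \mid H^i_{\calG(I)_+}(\calG(I))_m\ne 0\}.
\]
It controls the reduction numbers of $I$, the degrees of the defining equations of $\calR(I)$, and the point from which the Hilbert function is a polynomial (\cite{Tr, RTV}). For this reason it has been estimated by many authors (see \cite{Li, MP, RTT, RTV, RTV2} and their references). The general estimate in terms of the multiplicity is due to Rossi, Trung and Valla for $I=\fkm$, and to Linh for arbitrary $I$.

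\begin{fact}\label{fact1} (\cite{RTV, Li})
If $A$ is Cohen--Macaulay, then
\[
\reg\calG(I)\le e^{2(d-1)!-1}(e-1)^{(d-1)!}.
\]
\end{fact}

Without the Cohen--Macaulay hypothesis there is no bound in terms of $d$ and $e$, even for domains, by an example of Srinivas and Trivedi (see \cite{RTV2}). Our first main theorem shows that a hypothesis on $X$ alone gives a linear bound.

\begin{theorem}\label{thm1}
Suppose that $A$ is reduced, equidimensional, and essentially of finite type over a field of characteristic zero.
\begin{enumerate}[{\rm (a)}]
\item If $X$ is nonsingular, then $\reg\calG(I)\le e+(2d)^{2+\sqrt d}$.
\item If $X$ has rational singularities, then $\reg\calG(I)\le 2d^2(e+d)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Under the hypotheses of {\rm Theorem \ref{thm1}(b)}, we have the following.
\begin{enumerate}[{\rm (a)}]
\item $I^m$ is integrally closed for all $m\ge 2d^2(e+d)$.
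\item $|\rme_i(I)|\le C_d\, e^{i+1}$ for $0\le i\le d$, where $C_d$ depends only on $d$.
\item For given $d$ and $e$, only finitely many Hilbert functions occur.
\end{enumerate}
\end{corollary}

The coefficient $1$ of $e$ in Theorem \ref{thm1}(a) and the exponents in Corollary \ref{cor1}(b) are optimal (Example \ref{example}). Corollary \ref{cor1}(a) bounds, for these ideals, the normalization index studied in \cite{PUVV}.

Our second aim concerns Cohen--Macaulay rings. Let $Q$ be a minimal reduction of $I$, and set
\[
\rho=\rme_1(I)-\rme_0(I)+\ell_A(A/I).
\]
This is the rank of the Sally module of $I$, and it can be small while $e$ is arbitrarily large. Rossi \cite{Ro} proved that $I^{\rho+2}=QI^{\rho+1}$ if $d\le 2$, and Kumashiro \cite[Theorem 1.2]{K2} recently proved this for all $d$ in equicharacteristic zero. One cannot expect the same for the regularity in general. Indeed, every proper graded ideal of a polynomial ring is a Sally module up to an explicit free summand (\cite[Theorem 1.4]{K2}), including the ideals of doubly exponential regularity in \cite{BS}. The next theorem shows that such behavior requires a singular blow-up.

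\begin{theorem}\label{thm2}
Suppose that $A$ is Cohen--Macaulay and essentially of finite type over a field of characteristic zero.
\begin{enumerate}[{\rm (a)}]
\item If $X$ is nonsingular, then $\reg\calG(I)\le \rho+(2d)^{2+\sqrt d}$. If moreover $d\le 3$, then
\[
\reg\calG(I)\le \rme_1(I)-\rme_0(I)+\ell_A(A/I)+1.
\]
\item If $X$ has rational singularities, then $\reg\calG(I)\le 2d^2(\rho+d)$.
\item If $X$ is Cohen--Macaulay, then $\reg\calG(I)\le \rho(\rho+d-1)+1$. If moreover $I^3=QI^2$, then $\reg\calG(I)\le\rho+1$.
\end{enumerate}
\end{theorem}

The bound for $d\le 3$ in (a) is attained for every $\rho\ge 1$. We do not know whether it holds for $d\ge 4$, and our proofs do not extend to positive characteristic. The last assertion of (c) complements \cite{K1}. There, among the ideals with $I^3=QI^2$, those with $\depth\calG(I)\ge d-1$ are characterized by their Hilbert coefficients. Here no condition on the depth is imposed.

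The model for these results is the conjecture of Eisenbud and Goto \cite{EG} on the regularity of projective varieties. It holds for curves \cite{GLP} and smooth complex surfaces \cite{L1}, and fails for singular varieties \cite{McP}. However, results on varieties do not apply to $\Proj\calG(I)$, which may be reducible and non-reduced even when $X$ is nonsingular. We follow \cite{GLP, L1} in using determinantal complexes and general projections, but we project $X$ itself. The fibers are studied along arcs, by adapting an argument of Beheshti and Eisenbud \cite{BE, BE2}. To replace $e$ by $\rho$, we use the endomorphism of the Sally module introduced in \cite{K2}.

Section \ref{section2} contains two regularity estimates for graded modules. In Section \ref{section3} we bound the fibers of a general map from $X$ to $\bbP^d$. In Section \ref{section4} we apply these results to $\calG(I)$ and to the Sally module, prove the statements above, and give examples.

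\section{Regularity of graded modules}\label{section2}

This section concerns graded modules that define vector bundles on a projective space.

\begin{setting}
Let $k$ be an algebraically closed field of characteristic zero, and let $d\ge 2$. Let $P=k[T_1,\dots,T_d]\subseteq P'=P[T_0]$ be standard graded polynomial rings. Put $n=d-1$ and $\bbP=\Proj P=\bbP^n$. Let $M$ be a finitely generated graded $P$-module whose sheaf $\calE=\wt M$ on $\bbP$ is locally free of rank $s>0$. We write $\calE^*$ for the dual bundle, and set
\[
\reg^1M=\max\{m+i\mid i\ge 1,\ H^i_{P_+}(M)_m\ne 0\}.
\]
\end{setting}

A coherent sheaf $\calF$ on $\bbP$ is {\it $b$-regular} if $H^q(\calF(m))=0$ for all $q\ge1$ and $m\ge b-q$. We use three standard results.

\begin{fact}\label{tools}
\begin{enumerate}[{\rm (a)}]
\item (Buchsbaum--Rim complex; \cite[Theorem B.2.2]{L2}) Let $\calU\to\calF$ be a surjection of vector bundles on a variety, with kernel $\calK$, where $\calF$ has rank $s$. There is a finite exact sequence $\cdots\to\calC_1\to\calC_0\to\calK\to0$ with
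\[
\calC_i=\textstyle\bigwedge^{s+1+i}\calU\otimes\det\calF^*\otimes\Sym^i\calF^*.
\]
In particular, $H^q(\calK\otimes\mathcal L)=0$ for a line bundle $\mathcal L$ if $H^{q+i}(\calC_i\otimes\mathcal L)=0$ for all $i\ge 0$.
\item (Griffiths vanishing; \cite[Section 7.3.A]{L2}) If $\calE^*$ is globally generated, then
\[
H^q(\Sym^i\calE^*\otimes\det\calE^*\otimes\calO(m))=0\quad\text{for $q\ge1$, $i\ge0$, $m\ge -n$.}
\]
\item (\cite[Section 1.8.A]{L2}) Tensor products, symmetric powers and exterior powers of $0$-regular vector bundles on $\bbP$ are $0$-regular.
\end{enumerate}
\end{fact}

\begin{lemma}\label{kernel}
Let $F\to M$ be a graded homomorphism from a finitely generated free module generated in degrees $\le b$. If $\wt F\to\calE$ is surjective and its kernel is $(b+1)$-regular, then $\reg^1M\le b$.
\end{lemma}

\begin{proof}
The long exact sequence shows that $\calE$ is $b$-regular. Thus $H^i_{P_+}(M)_m=H^{i-1}(\calE(m))=0$ for $i\ge2$ and $m>b-i$. It also shows that $F_m\to H^0(\calE(m))$ is surjective for $m\ge b$. This map factors through $M_m$, so $H^1_{P_+}(M)_m=0$ for $m\ge b$.
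\end{proof}

\begin{proposition}\label{gg}
Suppose that $\calE^*$ is globally generated and that $M$ is generated in degrees $\le a$, where $a\ge1$. Then $\reg^1M\le as+n(a-1)$.
\end{proposition}

\begin{proof}
Put $b=as+n(a-1)$, and apply Fact \ref{tools}(a) to $M_a\otimes_k\calO(-a)\to\calE$. Let $q\ge1$, $m\ge b+1-q$, and $0\le i\le n-q$. Then
\[
m-a(s+1+i)\ge -n+(a-1)(q-1)\ge -n,
\]
so $H^{q+i}(\calC_i(m))=0$ by Fact \ref{tools}(b). This group also vanishes for $i>n-q$. Hence $\calK$ is $(b+1)$-regular. Since $a\le b$, Lemma \ref{kernel} applies.
\end{proof}

When $M$ carries an endomorphism of degree one, it suffices to count generators over $P'$, and those of degree one do not contribute to the bound. For a graded $P'$-module $N$ and $0\ne z=(z_0,\dots,z_d)\in k^{d+1}$, put
\[
N|_z=N/(T_0-z_0,\dots,T_d-z_d)N.
\]
This is the fiber at $[z]$ of the sheaf defined by $N$ on $\bbP^d=\Proj P'$.

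\begin{proposition}\label{main}
Suppose that the $P$-module structure of $M$ extends to a graded $P'$-module structure, and that
\begin{equation}\label{van}
H^i(\calE(m))=0\quad\text{for all $i<n$ and $m<0$.}
\end{equation}
Let $u_1,\dots,u_r\in M$ be homogeneous elements of degrees $a_1,\dots,a_r\ge1$ whose images span $M|_z$ for every $z\ne0$. Then
\[
\reg^1M\le s+\sum_{j=1}^r(a_j-1).
\]
\end{proposition}

\begin{proof}
Let $b$ be the right-hand side. By \eqref{van} and Serre duality, $\calE^*$ is $0$-regular. Let $h\colon\calE(-1)\to\calE$ be multiplication by $T_0$, and let $u\colon\calV=\bigoplus_j\calO(-a_j)\to\calE$ be given by the $u_j$.

Let $\bbB$ be the blow-up of $\bbP^d$ at $(1:0:\dots:0)$, with exceptional divisor $\Delta$ and projection $p\colon\bbB\to\bbP$. Put $\calO(m,c)=p^*\calO(m)\otimes\calO(c\Delta)$. The equation $\varepsilon\in H^0(\calO(0,1))$ of $\Delta$ and the section $T_0\in H^0(\calO(1,1))$ are homogeneous coordinates on the fibers of the $\bbP^1$-bundle $p$. Thus, for $c\ge 0$,
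\begin{equation}\label{push}
p_*\calO(0,c)=\bigoplus_{l=0}^c\calO(-l),\qquad R^1p_*\calO(0,-1-c)=\bigoplus_{l=1}^c\calO(l),\qquad p_*\calO(0,-1-c)=0.
\end{equation}
In the first formula, the $l$th summand corresponds to $T_0^l\varepsilon^{c-l}$. Consider
\[
\psi=(T_0-\varepsilon h,\ \varepsilon u)\colon\ p^*(\calE(-1)\oplus\calV)\otimes\calO(0,-1)\longrightarrow p^*\calE.
\]
Its first component is an isomorphism along $\Delta$. Outside $\Delta$, the cokernel of that component is the sheaf of the $P'$-module $M$. Hence $\psi$ is surjective. Let $\calK$ be its kernel.

Since $\bigwedge^{s-j}\calE\otimes\det\calE^*\cong\bigwedge^j\calE^*$, the terms in Fact \ref{tools}(a) are $\calC_i=p^*\calW_i\otimes\calO(0,-s-1-i)$, where
\[
\calW_i=\bigoplus_{j=0}^s\ {\textstyle\bigwedge^j}\calE^*\otimes\Sym^i\calE^*\otimes{\textstyle\bigwedge^{i+j+1}}\calV\otimes\calO(j-s).
\]
The bundle $\bigwedge^{i+j+1}\calV$ is a sum of line bundles $\calO(-c)$ with $c\le i+j+1+(b-s)$. Hence $\calW_i$ is $(b+i+1)$-regular by Fact \ref{tools}(c). By \eqref{push},
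\[
H^{q+i}(\bbB,\calC_i(m,s))=\bigoplus_{l=1}^iH^{q+i-1}(\bbP,\calW_i(m+l)).
\]
For $q\ge1$ and $m\ge b+1-q$, this is zero: the sum is empty if $i=0$, and otherwise the regularity of $\calW_i$ applies. Therefore $H^q(\calK(m,s))=0$ in this range. Moreover, $R^1p_*\calK(0,s)$ is a quotient of $R^1p_*\calC_0(0,s)=0$. Thus $\calK'=p_*\calK(0,s)$ is $(b+1)$-regular, and
\[
0\to\calK'\to\bigoplus_{l=0}^{s-1}\bigl(\calE(-1-l)\oplus\calV(-l)\bigr)\to\bigoplus_{l=0}^s\calE(-l)\to0
\]
is exact. On the summands $\calE(-1-l)$, the last map is multiplication by the monic polynomial $T_0-h$. It is injective there, and its cokernel is identified with $\calE$ by $(1,h,\dots,h^s)$. We obtain an exact sequence
\[
0\to\calK'\to\bigoplus_{l=0}^{s-1}\calV(-l)\to\calE\to0,
\]
whose last map is given by the elements $T_0^lu_j\in M$. Their degrees are at most $b$, so Lemma \ref{kernel} completes the proof.
\end{proof}

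\begin{corollary}\label{count}
Let $M$ be a graded $P'$-module as above satisfying \eqref{van}, and put $N=M/P'M_1$. Let $a\ge1$ and $\lambda\le\infty$. Suppose that every $N|_z$ is spanned by the image of $M_a$ and has dimension at most $\lambda$. Then
\[
\reg^1M\le s+(a-1)(\min\{\lambda,s\}+d).
\]
\end{corollary}

\begin{proof}
The space $N|_z$ is zero if $z_1=\dots=z_d=0$, and is a quotient of a fiber of $\calE$ otherwise. Hence $\nu=\max_z\dim_k N|_z\le\min\{\lambda,s\}$. For each $[z]\in\bbP^d$, the tuples in $(M_a)^{\nu+d}$ that fail to span $N|_z$ form a closed set of codimension at least $d+1$. Thus a general tuple spans $N|_z$ for all $z$. Apply Proposition \ref{main} to such a tuple together with a basis of $M_1$.
\end{proof}

\section{Fibers of general projections}\label{section3}

To apply Corollary \ref{count}, we need values of $a$ and $\lambda$ that depend only on $d$. From now on we work in the following situation.

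\begin{setting}\label{setting}
Let $A$ be the local ring at a closed point of a scheme of finite type over an algebraically closed field $k$ of characteristic zero. Assume that $A$ is equidimensional of dimension $d\ge2$ and has positive depth. Let $I$ be an $\fkm$-primary ideal with blow-up $X$, and put $\calO_X(1)=I\calO_X$.
\end{setting}

\begin{rem}\label{reduce}
It suffices to prove the results of Section \ref{section1} in Setting \ref{setting}, and we may enlarge $k$. Indeed, let $A$ be essentially of finite type over a field of characteristic zero. Adjoining lifts of a transcendence basis of $A/\fkm$ to that field gives a subfield $k_1\subseteq A$ over which $A/\fkm$ is finite. For an algebraically closed field $k\supseteq k_1$, let $A'$ be a localization of $A\otimes_{k_1}k$ at a prime over $\fkm$. Then $A'$ is faithfully flat over $A$, with maximal ideal $\fkm A'$. Hence the Hilbert function and $\reg\calG(I)$ are unchanged, and $I^m$ is integrally closed if $I^mA'$ is. The hypotheses on $A$ and $X$ are stable under field extension and localization.
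\end{rem}

\begin{proposition}\label{fibers}
Suppose that $X$ has rational singularities. After enlarging $k$, there exist $f_0,\dots,f_d\in I$ such that $Q=(f_1,\dots,f_d)$ is a reduction of $I$, and such that every fiber $Z$ of
\[
f=(f_0:\dots:f_d)\colon X\to\bbP^d
\]
over a closed point is a finite scheme with the following properties.
\begin{enumerate}[{\rm (a)}]
\item The map $I^c\to H^0(\calO_Z(c))$ is surjective for $c=2d^2$.
\item If $X$ is nonsingular, then $Z$ has length at most $(2d)^{\sqrt d}$.
\item If $X$ is nonsingular and $d\le3$, then {\rm (a)} holds for $c=2$.
\end{enumerate}
\end{proposition}

We first construct the $f_i$. Denote the original field by $k_0$. Write $A$ as the localization of $A_0=k_0[w_1,\dots,w_p]$ at a maximal ideal $\fkm_0$, and choose generators $g_1,\dots,g_q\in A_0$ of $I$. Let $v_1,\dots,v_N\in I$ be the list of all $g_j$ and $w_ig_j$. These elements define an immersion
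\begin{equation}\label{segre}
X_0=\Proj A_0[g_1t,\dots,g_qt]\subseteq\bbP^p\times\bbP^{q-1}\subseteq\bbP^{N-1}.
\end{equation}
Take indeterminates $c_{ij}$ for $0\le i\le d$ and $1\le j\le N$, and let $k$ be an algebraic closure of $k_0(c_{ij})$. Extend the ground field to $k$, and put $f_i=\sum_jc_{ij}v_j$. The generic linear forms $f_1t,\dots,f_dt$ are a system of parameters of $\calR(I)/\fkm\calR(I)$. Hence $Q$ is a reduction of $I$, and $f$ is a morphism which is finite on the closed fiber of $X\to\Spec A$.

Each derivation $\partial_{ij}=\partial/\partial c_{ij}$ extends uniquely to $k$. It acts on power series over $k$ coefficientwise. It also acts on the local rings of $X$, since they are local rings of $X_0\times_{k_0}k$.

Fix a closed point $z\in\bbP^d$ with fiber $Z$. The closed points of $Z$ lie over $\fkm$, so they form a finite set $\Sigma$. By the symmetry of the construction, we may assume that $z=(1:z_1:\dots:z_d)$. For $x\in\Sigma$, the ideal of $Z$ in the $d$-dimensional local ring $(\calO_x,\fkm_x)$ of $X$ is
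\[
J_x=(\varphi_1,\dots,\varphi_d),\qquad \varphi_i=f_i/f_0-z_i.
\]

By a {\it test} at $x$ we mean a pair $(\gamma,l)$, where $\gamma\colon\calO_x\to B$ is a local $k$-homomorphism to a formal power series ring $(B,\fkn)$ over $k$, and $l\ge1$ is an integer with $\gamma(J_x)\subseteq\fkn^l$. We allow the trivial test $B=k$, $l=1$. For a test, the maps
\[
\xi_{ij}=\partial_{ij}\circ\gamma-\gamma\circ\partial_{ij}
\]
are derivations vanishing on $k$. Let $\Theta$ be the $B$-submodule of $\Der_k(\calO_x,B)$ that they generate. Define
\[
\Phi\colon\Der_k(\calO_x,B)\to(B/\fkn^l)^d,\quad \xi\mapsto(\xi\varphi_1,\dots,\xi\varphi_d),\qquad C_x=(B/\fkn^l)^d/\Phi(\Theta).
\]
Let $U_x$ be the $\calO_x$-submodule of $C_x$ generated by the standard vectors $\mathbf e_1,\dots,\mathbf e_d$.

The idea of the next lemma is that a vector space of dimension at most $d$ turns out to be a submodule. It comes from the work of Beheshti and Eisenbud \cite{BE, BE2} on smooth projective varieties.

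\begin{lemma}\label{test}
Choose a test at each $x\in\Sigma$.
\begin{enumerate}[{\rm (a)}]
\item The image of $\Theta$ in $\Der_k(\calO_x,k)$ has dimension at most $d-1$. In particular, $U_x\ne0$.
\item $\sum_{x\in\Sigma}\dim_kU_x\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The point $x$ gives a $k_0$-homomorphism $\alpha\colon R\to k$ for some affine chart $\Spec R$ of $X_0$. A $k$-derivation of $\calO_x$ is determined by its restriction to $R$, and modulo $\fkn$ the restriction of $\xi_{ij}$ is $\partial_{ij}\circ\alpha$. Since $\alpha(R)$ is a quotient of $R/\fkm_0R$, its transcendence degree over $k_0$ is at most $d-1$. Hence $\dim_k\Der_{k_0}(\alpha(R),k)\le d-1$, which is the first assertion. It follows that $C_x/\fkn C_x\ne0$, and $U_x$ generates $C_x$ over $B$.

(b): Let $1\le i,r\le d$. Since $\partial_{ij}$ preserves $\fkn^l$, we have
\[
\xi_{ij}(\varphi_r)\equiv-\gamma(\partial_{ij}\varphi_r)=\partial_{ij}z_r-\delta_{ir}\,\gamma(v_j/f_0)\pmod{\fkn^l}.
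\]
Therefore the relations
\[
(v_j/f_0)\,\mathbf e_i=\sum_{r=1}^d(\partial_{ij}z_r)\,\mathbf e_r
\]
hold in $C_x$. The coefficients on the right lie in $k$ and do not depend on $x$. Thus the image $U$ of the diagonal map $k^d\to\bigoplus_xC_x$ is a module over $k[v_1/f_0,\dots,v_N/f_0]$. By \eqref{segre}, this ring maps onto $\prod_x\calO_x/\fkm_x^m$ for every $m$. Hence $U=\bigoplus_xU_x$, and $\dim_kU\le d$.
\end{proof}

We denote the integral closure of an ideal $J$ by $\ol J$.

\begin{lemma}\label{loj}
Suppose that $X$ is normal. There are positive integers $\theta_x$, for $x\in\Sigma$, such that $\fkm_x^{\theta_x}\subseteq\ol{J_x}$ and $\sum_x\theta_x\le2d$.
\end{lemma}

\begin{proof}
Let $\theta\ge1$ satisfy $\fkm_x^{\theta-1}\not\subseteq\ol{J_x}$. By Lemma \ref{test}(b), it suffices to find a test at $x$ with $\dim_kU_x\ge\theta/2$. For $\theta=1$, use the trivial test and Lemma \ref{test}(a).

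Let $\theta\ge2$, and take $g\in\fkm_x^{\theta-1}\setminus\ol{J_x}$. Since $J_x$ is not a reduction of $(J_x,g)$, the blow-up of the latter ideal has a closed point $y$ with $J_x\calO_y\subseteq g\fkm_y$. Choose an irreducible curve through $y$ that is contained neither in $\{g=0\}$ nor in the preimage of the singular locus of $X$. A branch of this curve at $y$ gives $\gamma\colon\calO_x\to B=k[[\tau]]$. Write $\gamma(\fkm_x)B=\tau^\mu B$ and put $l=(\theta-1)\mu+1$. Then $(\gamma,l)$ is a test.

Since $\ker\gamma$ is a nonsingular point of $X$, the $B$-module $\Der_k(\calO_x,B)$ is free of rank $d$. The derivation
\[
\xi=\tau^{1-\mu}\frac{d}{d\tau}\circ\gamma
\]
takes values in $B$, and one of its values is a unit. Thus $\xi$ is part of a basis. Moreover, $\xi\varphi_i\in\tau^{l-\mu}B$ for all $i$. Hence $C_x$ maps onto the quotient of $(B/\tau^{l-\mu}B)^d$ by a submodule with $d-1$ generators. Such a quotient has a direct summand $B/\tau^{l-\mu}B$. As $l-\mu=(\theta-2)\mu+1$, we obtain $\fkm_x^{\theta-2}C_x\ne0$, and so $\fkm_x^{\theta-2}U_x\ne0$. Therefore $\dim_kU_x\ge\theta-1\ge\theta/2$.
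\end{proof}

The following estimates are analogues of results of Mather \cite{Ma} on projective manifolds.

\begin{lemma}\label{corank}
Suppose that $X$ is nonsingular. Then each $\calO_x/J_x$ has embedding dimension at most $\sqrt d$. If $d\le3$, then $Z$ has length at most $d$.
\end{lemma}

\begin{proof}
Let $j$ be the embedding dimension of $\calO_x/J_x$. After renumbering, $\calO_x$ has a regular system of parameters $\tau_1,\dots,\tau_j,\varphi_{j+1},\dots,\varphi_d$. Let $B=k[[\tau_1,\dots,\tau_j]]$ be the completion of $\calO_x/(\varphi_{j+1},\dots,\varphi_d)$, and let $\gamma$ be the natural map. For every test $(\gamma,l)$ we have $U_x=C_x$, and $\Phi\colon B^d\to(B/\fkn^l)^d$ is given by the Jacobian matrix of the $\varphi_i$.

First take $l=2$. The Jacobian matrix has rank $d-j$ modulo $\fkn$. Hence the cokernel of $\Phi$ is the quotient of $(B/\fkn^2)^j$ by $j$ elements of $(\fkn/\fkn^2)^j$. It has dimension at least $j^2$, and so $j^2\le d$ by Lemma \ref{test}(b).

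Now let $d\le3$, so that $j\le1$. Take for $l$ the length of $\calO_x/J_x$, which is finite by Lemma \ref{loj}. By Lemma \ref{test}(b), it suffices to show that $\dim_kC_x\ge l$. For $j=0$, this is Lemma \ref{test}(a). For $j=1$, the derivative of $\gamma(\varphi_1)$ has order $l-1$. Thus the cokernel of $\Phi$ has dimension $l-1$, and $\ker\Phi\subseteq\fkn B^d$. By Lemma \ref{test}(a), $\Theta+\ker\Phi\ne B^d$. Hence $\Phi(\Theta)\ne\Phi(B^d)$, and $\dim_kC_x\ge l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibers}]
By Lemma \ref{loj}, $Z$ is finite. We regard it as a subscheme of $\bbP^{N-1}$ by \eqref{segre}. Forms of degree $c$ on $\bbP^{N-1}$ give elements of $I^c$.

(a): The Brian\c con--Skoda theorem for rational singularities \cite[Theorem 2.1]{LT} states that $\ol{J_x^d}\subseteq J_x$. Hence $\fkm_x^{d\theta_x}\subseteq J_x$. For each $y\in\Sigma$, choose a linear form $L_y$ vanishing at $y$ and at no other point of $\Sigma$. The product $\prod_{y\ne x}L_y^{d\theta_y}$ is a unit at $x$ and is zero on the other components of $Z$. Forms of degree $d\theta_x-1$ map onto $\calO_x/J_x$. Hence forms of any degree $\ge\sum_yd\theta_y-1$ map onto $H^0(\calO_Z)$, and $\sum_yd\theta_y\le2d^2$.

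(b): With $B$ and $j$ as in the proof of Lemma \ref{corank}, we have $\fkn^{\theta_x}\subseteq\ol{J_xB}$. Thus
\[
\ell(\calO_x/J_x)=\ell(B/J_xB)\le\rme_0(J_xB)\le\theta_x^{\,j}\le\theta_x^{\sqrt d}.
\]
The sum of these lengths is at most $(\sum_x\theta_x)^{\sqrt d}\le(2d)^{\sqrt d}$.

(c): By Lemma \ref{corank}, $Z$ has length at most $3$, so it imposes independent conditions on quadrics.
\end{proof}

\section{Application to associated graded rings and Sally modules}\label{section4}

We keep Setting \ref{setting}. Let $Q=(f_1,\dots,f_d)$ be a reduction of $I$, and let $P$ act on graded $\calR(Q)$-modules by $T_i\mapsto f_it$. For such modules we abbreviate $H^i_{P_+}$ to $H^i$. On $\calR(I)$-modules, it agrees with $H^i_{\calR(I)_+}$. Put
\[
G=\calG(I),\qquad D=\Proj G,\qquad L=A[t]/I\calR(I)=\bigoplus_{m\ge0}A/I^{m+1}.
\]
The module $L$ was studied by Puthenpurakal \cite{Pu}. There is an exact sequence
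\begin{equation}\label{GL}
0\to G\to L\to L(-1)\to0.
\end{equation}
The kernels of the iterated maps $L\to L(-j)$ form an exhaustive filtration of $L$, with successive quotients $G, G(-1), G(-2),\dots$. Also, $H^0(L)_{m-1}$ is the quotient of the Ratliff--Rush closure $\bigcup_j(I^{m+j}:I^j)$ by $I^m$. It vanishes for $m\gg0$ because $\depth A>0$. If $X$ is normal, this closure is $A\cap H^0(X,I^m\calO_X)=\ol{I^m}$.

The next two lemmas are known (see \cite{Ho, RTT} and \cite{Sa}, respectively). We prove them in the form that we need.

\begin{lemma}\label{hoa}
We have $\reg G=\reg^1G$. If $X$ is normal, then $I^m=\ol{I^m}$ for all $m\ge\reg G$.
\end{lemma}

\begin{proof}
For $m\ge\reg^1G$, we have $H^1(G)_m=0$, so $H^0(L)_m\to H^0(L)_{m-1}$ is surjective by \eqref{GL}. By descending induction, $H^0(L)_{m-1}=0$ for all such $m$. Since $H^0(G)\subseteq H^0(L)$, both assertions follow.
\end{proof}

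\begin{lemma}\label{Gbundle}
If $X$ is Cohen--Macaulay, then $\wt G$ is locally free of rank $e$ on $\bbP$. If $X$ has rational singularities, then $\wt G$ also satisfies \eqref{van}.
\end{lemma}

\begin{proof}
The Cartier divisor $D\subseteq X$ is Cohen--Macaulay of pure dimension $d-1$. It is finite over $\bbP$, hence flat, and $\wt G$ is the direct image of $\calO_D$. This proves the first assertion.

Suppose that $X$ has rational singularities, and let $\pi\colon Y\to X$ be a projective resolution. Then $X$ is Cohen--Macaulay and $R\pi_*\omega_Y=\omega_X$. The morphism $Y\to\Spec A$ is projective and birational, and $\pi^*\calO_X(m)$ is globally generated for $m\ge0$. The relative Kawamata--Viehweg vanishing theorem \cite[Generalization 9.1.22]{L2} therefore gives
\[
H^i(X,\omega_X(m))=H^i(Y,\omega_Y\otimes\pi^*\calO_X(m))=0\qquad(i>0,\ m\ge0).
\]
Since $\calO_X(D)=\calO_X(-1)$, adjunction gives an exact sequence
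\[
0\to\omega_X(m)\to\omega_X(m-1)\to\omega_D(m)\to0.
\]
Hence $H^i(D,\omega_D(m))=0$ for $i>0$ and $m>0$. By Serre duality on $D$, this is \eqref{van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $f_0,\dots,f_d$ as in Proposition \ref{fibers}, and let $T_0$ act on $G$ as $f_0t$. For $Z=f^{-1}([z])$, we have $G|_z\cong H^0(\calO_{Z\cap D})$. By Proposition \ref{fibers}(a), this space is spanned by $G_{2d^2}$. Let $\lambda$ be an upper bound for the lengths of the fibers $Z$. Lemmas \ref{hoa} and \ref{Gbundle} and Corollary \ref{count} give
\[
\reg G\le e+(2d^2-1)(\min\{\lambda,e\}+d).
\]
Taking $\lambda=\infty$ proves (b). If $X$ is nonsingular, take $\lambda=(2d)^{\sqrt d}$. Since $d\le\lambda$, the right-hand side is at most $e+4d^2\lambda$, which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $b=2d^2(e+d)$. Assertion (a) follows from Theorem \ref{thm1}(b) and Lemma \ref{hoa}.

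By \eqref{van}, the dual of $\wt G$ is $0$-regular, hence globally generated. So $\wt G$ embeds in $\calO_{\bbP}^{\,e}$. Moreover, $\ol{I^j}/\ol{I^{j+1}}$ embeds in $H^0(\calO_D(j))$. For $m\ge b$, we obtain
\begin{equation}\label{HS}
0\le\ell_A(A/I^{m+1})=\ell_A(A/\ol{I^{m+1}})\le\sum_{j=0}^m\dim_kH^0(\calO_D(j))\le e\binom{m+d}{d}.
\end{equation}
Since $\reg G\le b$, this length equals the Hilbert polynomial $H(m)$ of $I$ for all $m\ge b$. By \eqref{HS}, the values of the polynomial $H(by)/(eb^d)$ at $y=1,\dots,d+1$ are bounded in terms of $d$. By interpolation, so are its coefficients. Thus the coefficient of $m^{d-i}$ in $H(m)$ is bounded in absolute value by $eb^i$ times a constant depending only on $d$. The change to the binomial basis is triangular, and (b) follows.

Finally, the Hilbert function is determined by its values for $m\le b+d$. These are bounded by \eqref{HS} with $m=b+d$, which proves (c).
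\end{proof}

For the rest of the proofs, assume that $A$ is Cohen--Macaulay. Let
\[
S=I\calR(I)/I\calR(Q)=\bigoplus_{m\ge1}I^{m+1}/Q^mI
\]
be the {\it Sally module} (\cite{V}), and put $E=A[t]/I\calR(Q)$. Then
\begin{equation}\label{SEL}
0\to S\to E\to L\to0
\end{equation}
is exact. The $P$-module $S$ is finitely generated of rank $\rho$, and $(S/P_+S)_m=I^{m+1}/QI^m$ for $m\ge1$ (\cite[Proposition 2.2]{GNO}, \cite[Remark 2.4]{K2}).

Although $S$ need not be an $\calR(I)$-module, a single element of $I$ can be made to act on it. This construction is due to Kumashiro \cite[Proposition 2.6 and Lemma 3.1]{K2}. We need to compare it with multiplication modulo the submodule generated by $S_1$.

\begin{lemma}\label{operator}
\begin{enumerate}[{\rm (a)}]
\item $E$ is a graded free $P$-module generated in nonnegative degrees.
\item Let $f_0\in I$, and let $T_0$ act on $I\calR(I)$ as $f_0t$. The $P$-module structure of $S$ extends to a graded $P'$-module structure for which the surjection $I\calR(I)\to S/P'S_1$ is $P'$-linear.
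\end{enumerate}
\end{lemma}

\begin{proof}
(a): Filter $E$ by the $\calR(Q)$-submodules generated by $1,t,\dots,t^j$. Since $Q$ is generated by a regular sequence, the successive quotients are $(A/I)\otimes_kP$ and $(A/Q)\otimes_kP(-j)$ for $j\ge1$.

(b): By (a), the surjection $q\colon A[t]\to E$ has a graded $P$-linear section $\sigma$. It maps $S$ into $q^{-1}(S)=I\calR(I)$. For $u\in S$, define $T_0u=q(f_0t\cdot\sigma(u))$. If $w\in I\calR(I)$, then $w-\sigma q(w)$ lies in $I\calR(Q)=P\cdot I$. Hence
\[
q(f_0t\cdot w)-T_0\,q(w)\in q(P\cdot I^2t)=PS_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{Sbundle}
If $X$ is Cohen--Macaulay, then $\wt S$ is locally free and its dual is globally generated. If $X$ has rational singularities, then $\wt S$ also satisfies \eqref{van}.
\end{lemma}

\begin{proof}
By Lemma \ref{Gbundle} and the filtration of $L$, the sheaf $\wt L$ is flat over $\calO_\bbP$. By \eqref{SEL} and Lemma \ref{operator}(a), $\wt S$ is then locally free, and $\wt S\to\wt E$ is injective on every fiber. As $S$ lies in the span of finitely many basis elements of $E$, the sheaf $\wt S$ is a subbundle of a finite sum of line bundles $\calO(-j)$ with $j\ge0$. Hence its dual is globally generated.

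Suppose that $X$ has rational singularities. Then \eqref{van} holds for every $\wt G(-j)$ with $j\ge0$, and therefore for $\wt L$. It also holds for $\wt E$. By \eqref{SEL}, it holds for $\wt S$.
\end{proof}

\begin{lemma}\label{compare}
If $b\ge0$ and $\reg^1S\le b$, then $\reg G\le b+1$.
\end{lemma}

\begin{proof}
Since $H^i(E)=0$ for $i<d$, the sequence \eqref{SEL} gives $H^0(S)=0$ and $H^i(L)\subseteq H^{i+1}(S)$ for $i<d$. Suppose that $H^i(G)_m\ne0$ with $i<d$. By \eqref{GL}, either $H^i(S)_{m-1}\ne0$ or $H^{i+1}(S)_m\ne0$. In both cases $m+i\le b+1$.

Furthermore, $\reg S\le b$, so $S$ is generated in degrees $\le b$. Thus $I^{b+2}=QI^{b+1}$, and $G$ is generated over $P$ in degrees $\le b+1$. Since $H^d$ is right exact, $H^d(G)_m=0$ for $m+d>b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\rho=0$, then $S=0$ because $S$ is torsionfree, and Lemma \ref{compare} gives $\reg G\le1$. So we assume that $\rho>0$.

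(a), (b): Choose $f_0,\dots,f_d$ as in Proposition \ref{fibers}, and give $S$ the $P'$-module structure of Lemma \ref{operator}. Put $c=2$ if $X$ is nonsingular and $d\le3$, and $c=2d^2$ otherwise. For $Z=f^{-1}([z])$, we have a surjection
\[
H^0(\calO_Z(1))\cong(I\calR(I))|_z\longrightarrow(S/P'S_1)|_z.
\]
By Proposition \ref{fibers}, its source is spanned by the image of $(I\calR(I))_{c-1}=I^ct^{c-1}$. Hence its target is spanned by $S_{c-1}$, and has dimension at most the length of $Z$. Let $\lambda$ be an upper bound for these lengths. Lemma \ref{Sbundle}, Corollary \ref{count} and Lemma \ref{compare} give
\[
\reg G\le\rho+1+(c-2)(\min\{\lambda,\rho\}+d).
\]
For $c=2$, this is the second assertion of (a). Taking $\lambda=(2d)^{\sqrt d}$ gives the first assertion of (a), and taking $\lambda=\infty$ gives (b).

(c): Suppose that $I^{a+2}=QI^{a+1}$ with $a\ge1$. Then $S$ is generated in degrees $\le a$. Lemma \ref{Sbundle}, Proposition \ref{gg} and Lemma \ref{compare} give
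\[
\reg G\le a\rho+(d-1)(a-1)+1.
\]
If $I^3=QI^2$, take $a=1$. In general, $I^{\rho+2}=QI^{\rho+1}$ by \cite[Theorem 1.2]{K2}, so we can take $a=\rho$.
\end{proof}

We close with the examples that show the sharpness claimed in Section \ref{section1}.

\begin{ex}\label{example}
\begin{enumerate}[{\rm (a)}]
\item Let $A$ be the local ring at the vertex of the cone over a smooth hypersurface of degree $e$ in $\bbP^d$, and let $I=\fkm$. Then $X$ is nonsingular, and $\rme_i(I)=\binom{e}{i+1}$ for $0\le i\le d$.
\item Let $N\ge4$, and let $A$ be the localization of the standard graded ring
\[
R=k[\,x^{N-i}y^iu_1\ (0\le i\le N),\ \ xu_j,\ yu_j\ (2\le j\le d-1)\,]
\]
at its graded maximal ideal. Let $W\subseteq R_1$ be spanned by the displayed generators other than $x^{N-i}y^iu_1$ with $2\le i\le N-2$. Put $I=WA+\fkm^2$. Then $A$ is Cohen--Macaulay of dimension $d$, the blow-up $X$ is nonsingular, $\rho=N-3$, and
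\[
\reg\calG(I)\ge\rho+1=e-d.
\]
Equality holds if $d\le3$.
\end{enumerate}
\end{ex}

\begin{proof}
(a): The blow-up is the total space of a line bundle on the hypersurface. The numerator of the Hilbert series of $\calG(I)$ is $1+t+\dots+t^{e-1}$, which gives the coefficients.

(b): The ring $R$ is the coordinate ring of the smooth rational normal scroll of type $(N,1,\dots,1)$. Hence $A$ is Cohen--Macaulay, the blow-up of $\fkm$ is nonsingular, $\rme_0(\fkm)=N+d-2$, and $\rme_1(\fkm)=\rme_0(\fkm)-1$.

Consider the monomials of $W^m$ with a fixed factor in $u_1,\dots,u_{d-1}$, of degree $j$ in $u_1$. Their exponents of $y$ are the sums of $j$ elements of $\{0,1,N-1,N\}$ and $m-j$ elements of $\{0,1\}$. All integers from $0$ to $jN+m-j$ occur if $j\ge N-2$ or $m-j\ge N-1$. Hence $I^m=\fkm^m$ for $m\ge2N$. So $I$ and $\fkm$ have the same blow-up and the same Hilbert coefficients. Since $\ell_A(A/I)=N-2$, we get $\rho=N-3$.

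For $j=m=N-3$, the exponent $N-2$ does not occur. Thus $I^\rho\ne\fkm^\rho$, and $I^\rho$ is not integrally closed. Lemma \ref{hoa} gives $\reg\calG(I)\ge\rho+1$. The last assertion follows from Theorem \ref{thm2}(a).
\end{proof}

\end{document}
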